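\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bp}{\boldsymbol{\psi}}
\newcommand{\bq}{\boldsymbol{\phi}}
\newcommand{\hp}{\hat{\boldsymbol{\psi}}}
\newcommand{\hq}{\hat{\boldsymbol{\phi}}}
\newcommand{\wP}{\vec{\psi}_n}
\newcommand{\wQ}{\vec{\phi}_n}
\newcommand{\whP}{\hat{\vec{\psi}}_n}
\newcommand{\whQ}{\hat{\vec{\phi}}_n}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\large\bf The mixed correlation function and the spectral curve\\
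of the 2-matrix model from one factorization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Berg\`ere and Eynard expressed the mixed correlation function of the 2-matrix model as a determinant whose size does not grow with the size $n$ of the matrices. We give a short proof of their formula, based on one matrix factorization and the cofactor rule. Filling in two entries of the resulting determinant also gives a short proof of Bertola's conjecture, which identifies the spectral curve with the curve of the loop equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_1$ and $M_2$ be $n\times n$ hermitean matrices distributed with the weight
\begin{equation}\label{model}
e^{-\Tr(V_1(M_1)+V_2(M_2)+M_1M_2)}\,dM_1\,dM_2 ,
\end{equation}
where $V_1$ and $V_2$ are polynomials of degrees $d_1+1\ge2$ and $d_2+1\ge 2$. This model describes, for instance, Ising spins on a random surface \cite{Kaz}. Averages in which each trace contains only one of the matrices are given by kernels made of bi-orthogonal polynomials \cite{EM}. Christoffel--Darboux identities reduce these kernels to a ``window'' of polynomials with degrees near $n$ \cite{BEH1}.

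A trace containing both matrices also depends on their relative angles. The basic example is the mixed correlation function
\begin{equation}
W_n(x,y)=1+\Big\langle\Tr\frac1{x-M_1}\,\frac1{y-M_2}\Big\rangle .
\end{equation}
Bertola and Eynard \cite{BE} wrote it as an $n\times n$ determinant, using Morozov's formula for unitary integrals \cite{Mor,Eyn04}. Starting from there, Berg\`ere and Eynard \cite[Theorem 7.1]{BgE} reduced it to a determinant of size $\min(d_1,d_2)+1$. They then deduced Bertola's conjecture on the spectral curve.

We know of no proof of the reduction other than the one in \cite{BgE}. That proof constructs triangular right inverses of the recursion operators, finds explicit determinants and inverses for four $n\times n$ matrices, and then inverts a fifth matrix (sections 3 and 5, and appendices B, C, D of \cite{BgE}).

The aim of this article is to remove those computations. We keep two ideas of \cite{BgE}: to pass from a Gram matrix to its inverse, and to absorb the identity matrix with the Heisenberg relation. The new point is that the matrix so obtained factorizes, with outer factors that become triangular when one row or column is added. Its determinant is then a single cofactor.

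\subsection{Plan}

\begin{itemize}
\item Sections 2 and 3 fix the notation for polynomials, kernels and windows.
\item Section 4 states the formula for $W_n$ and the recursion in $n$.
\item Section 5 treats the spectral curve, and section 6 gives an example.
\item The proofs are in the appendices. The main theorem is proved in appendix~\ref{appmain}. The $n\times n$ determinant of \cite{BE}, which \cite{BgE} takes as given, is rederived in appendix~\ref{appBE}.
\end{itemize}

\subsection{Main results}

\begin{itemize}
\item We prove the formulae of \cite[Theorem 7.1]{BgE} for all $n\ge1$, all degrees and all contours (theorem \ref{thW}). Let $X=x-Q$ and $Y=y-P^t$ be the recursion operators. The proof rests on the identity
\[
\Pi_{n-1}\big(1+Y(1-T)X\big)\Pi_{n-1}=\Pi_{n-1}\,X\,(1-U_nT\tU_n^t)\,Y\,\Pi_{n-1},
\]
valid for every matrix $T$ supported on indices $\ge n-1$. For a suitable $T$, the left side has determinant proportional to $W_n$, and the right side gives
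\[
W_n=\gamma_n^2\,J_{n-1}\;\bq^t\adj(1-U_nT\tU_n^t)\,\bp .
\]
Another choice of $T$ gives $W_{n+1}-W_n$ (theorem \ref{threc}).

\item We show that $W_n$ and the curve of the loop equations are two coefficients of one determinant (theorem \ref{thgen}). Bertola's conjecture follows (theorem \ref{thcurve}). The left inverses and the fundamental systems of solutions used for it in \cite{BgE} are not needed.
\end{itemize}

\section{Definitions and notations about bi-orthogonal polynomials}

This section collects standard material \cite{BEH1,BEH2}.

\subsection{Measure and integration paths}

Let $t$ and $\tilde t$ be the leading coefficients of $V_1'$ and $V_2'$, which may be complex. Let $\Gamma=\sum\kappa_{ij}\,\gamma^{(i)}\times\tilde\gamma^{(j)}$ be a linear combination of products of contours running from $\infty$ to $\infty$, on which the weight below decays exponentially. We write
\begin{equation}
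(f,g)=\int_\Gamma f(\xi)\,g(\eta)\,d\mu(\xi,\eta),\qquad
d\mu=e^{-V_1(\xi)-V_2(\eta)-\xi\eta}\,d\xi\,d\eta .
\end{equation}
The hermitean model is the case $\Gamma=\mathbb R\times\mathbb R$. The meaning of $W_n$ for other $\Gamma$ is recalled in appendix \ref{appBE}. The points $x$ and $y$ lie off the contours.

\subsection{Bi-orthogonal polynomials}

We assume that there are monic polynomials $p_m,q_m$ of every degree $m$, with $(p_i,q_j)=h_i\delta_{ij}$ and $h_i\neq0$. Fix square roots, put $\gamma_m=\sqrt{h_m}/\sqrt{h_{m-1}}$, and define
\begin{equation}
\psi_m=\frac{p_m}{\sqrt{h_m}},\quad \phi_m=\frac{q_m}{\sqrt{h_m}},\quad
\hat\phi_m(x)=\Big(\frac1{x-\xi},\phi_m\Big),\quad
\hat\psi_m(y)=\Big(\psi_m,\frac1{y-\eta}\Big).
\end{equation}
In \cite{BgE} these four functions carry the factors $e^{-V_1(x)}$, $e^{-V_2(y)}$, $e^{V_1(x)}$ and $e^{V_2(y)}$ respectively, and the kernels carry the corresponding products. These factors cancel from every formula for $W_n$, so we omit them.

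\subsection{Semi-infinite vectors and matrices}

The column vectors of these functions are $\bp(x)$, $\bq(y)$, $\hq(x)$ and $\hp(y)$. The standard basis is $\e_0,\e_1,\dots$. The projectors on the indices $\le m$ and $\ge m$ are $\Pi_m$ and $\Pi^m$, and $\Pi^l_m=\Pi^l\Pi_m$. Negative indices are always omitted. We write $\adj M$ for the transposed matrix of cofactors of $M$.

\subsection{Recursion relations}

Define $Q$ and $P$ by $x\bp=Q\bp$ and $y\bq=P\bq$. Comparing degrees gives
\begin{equation}\label{hess}
Q_{ij}=P_{ij}=0\quad(j>i+1),\qquad Q_{i,i+1}=P_{i,i+1}=\gamma_{i+1}.
\end{equation}
For polynomials $p$ and $q$, integration by parts gives $(p,\eta g)=(p'-V_1'p,g)$ and $(\xi f,q)=(f,q'-V_2'q)$. Taking $g=\phi_j$ and $f=\psi_i$, we find
\begin{equation}\label{der}
\bp'=(P^t+V_1'(Q))\,\bp,\qquad \bq'=(Q^t+V_2'(P))\,\bq .
\end{equation}
Hence
\begin{equation}\label{string}
P^t+V_1'(Q)\ \text{is strictly lower triangular},\qquad (P^t+V_1'(Q))_{m,m-1}=\frac m{\gamma_m},
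\end{equation}
and the same holds for $Q^t+V_2'(P)$. In particular $Q$ has $d_2$ diagonals below the main one, and $P$ has $d_1$. Differentiating $x\bp=Q\bp$ gives $[Q,P^t]=1$. We put
\begin{equation}\label{heis}
X=x-Q,\qquad Y=y-P^t,\qquad\text{so that}\quad XY=1+YX .
\end{equation}
Finally, the same integrations by parts and \eqref{der} give
\begin{equation}\label{act}
((x-\xi)f,\phi_j)=\sum_k(f,\phi_k)X_{kj},\qquad
(\psi_i,(y-\eta)g)=\sum_kY_{ik}(\psi_k,g).
\end{equation}
Here $f$ and $g$ need not be polynomials: they may contain $1/(x-\xi)$ and $1/(y-\eta)$.

\section{Kernels and windows}

We use the two kernels
\begin{equation}
K_m=\sum_{j<m}\psi_j(x)\phi_j(y),\qquad
J_m=\Big(\frac1{x-\xi},\frac1{y-\eta}\Big)-\sum_{j<m}\hat\phi_j(x)\hat\psi_j(y),
\end{equation}
and the four windows
\begin{equation}
\wP=\Pi^{n-d_2}_n\bp,\quad \wQ=\Pi^{n-d_1}_n\bq,\quad
\whP=\Pi^{n-1}_{n+d_1-1}\hp,\quad \whQ=\Pi^{n-1}_{n+d_2-1}\hq .
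\end{equation}

\section{Mixed correlation function}

As in \cite{BgE}, the starting point is the formula of \cite{BE}:
\begin{equation}\label{BE}
W_n=\det(1+\cG_n),\qquad (\cG_n)_{ij}=\Big(\frac{\psi_i}{x-\xi},\frac{\phi_j}{y-\eta}\Big),\quad 0\le i,j<n .
\end{equation}

\subsection{Formula for $W_n$}

Following \cite{BgE}, define
\begin{equation}\label{defU}
\begin{aligned}
U_n&=-\frac{y+V_1'(x)}{\gamma_n}\,\e_n\e_{n-1}^t-\Pi_n\,\frac{V_1'(x)-V_1'(Q)}{x-Q}\,\Pi^{n-1},\\
\tU_n&=-\frac{x+V_2'(y)}{\gamma_n}\,\e_n\e_{n-1}^t-\Pi_n\,\frac{V_2'(y)-V_2'(P)}{y-P}\,\Pi^{n-1}.
\end{aligned}
\end{equation}
The two quotients are polynomials of degree $d_1-1$ in $Q$ and $d_2-1$ in $P$. By \eqref{hess},
\begin{equation}\label{supp}
U_n=\Pi^{n-d_1}_n\,U_n\,\Pi^{n-1}_{n+d_1-1},\qquad
\tU_n=\Pi^{n-d_2}_n\,\tU_n\,\Pi^{n-1}_{n+d_2-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 7.1]{BgE}}]\label{thW}
Let $n\ge1$ and $d=\min(d_1,d_2)$. Put $S_n=1-\wP\wQ^{\,t}/K_{n+1}$ and $\hat S_n=1-\whP\whQ^{\,t}/J_{n-1}$. Then
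\begin{align}
\frac{W_n}{\gamma_n^2K_{n+1}J_{n-1}}
&=\det\Big(1-\Pi_n\Big(1-\frac{\bp\bq^t}{K_{n+1}}\Big)U_n\Big(1-\frac{\hp\hq^t}{J_{n-1}}\Big)\tU_n^t\Big)\label{f1}\\
&=\det_{d_2+1}\big(1-\Pi^{n-d_2}_n\,S_nU_n\hat S_n\tU_n^t\big)\label{f2}\\
&=\det_{d_1+1}\big(1-\Pi^{n-1}_{n+d_1-1}\,\hat S_n\tU_n^tS_nU_n\big).\label{f3}
\end{align}
Moreover, with $N=1-U_n\tU_n^t$ and $\hat N=1-\tU_n^tU_n$,
\begin{equation}\label{f4}
\boxed{\begin{aligned}
W_n=\gamma_n^2\det N\,\Big[&\big(J_{n+d}+\whQ^{\,t}\hat N^{-1}\whP\big)\big(K_{n-d}+\wQ^{\,t}N^{-1}\wP\big)\\
&-\big(\whQ^{\,t}\tU_n^tN^{-1}\wP\big)\big(\wQ^{\,t}N^{-1}U_n\whP\big)\Big].
\end{aligned}}
\end{equation}
Each formula holds wherever its denominators do not vanish.
\end{theorem}

The proof is in appendix \ref{appmain}.

\begin{remark}
Two indices differ from the arXiv text of \cite{BgE}. There \eqref{f3} is printed with the projector $\Pi^{n-d_1}_n$, whereas \eqref{supp} requires the one above. Also, \eqref{f4} is printed with $d_2$ in place of $d$. This agrees with \eqref{f4} if $d_2\le d_1$. If $d_2>d_1$, the same proof gives the printed form when all four windows are taken of length $d_2+1$.
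\end{remark}

\subsection{Recursion $W_{n+1}-W_n$}

Put $\cW_n=-U_n\Pi^n$ and $\tilde\cW_n=-\tU_n\Pi^n$.

\begin{theorem}[{\cite[Theorem 7.3]{BgE}}]\label{threc}
Wherever $K_{n+1}J_n\ne0$,
\begin{equation}
W_{n+1}-W_n=K_{n+1}J_n\det\Big(1-\Pi_n\Big(1-\frac{\bp\bq^t}{K_{n+1}}\Big)\cW_n\Big(1-\frac{\hp\hq^t}{J_n}\Big)\tilde\cW_n^t\Big).
\end{equation}
\end{theorem}

The proof is in appendix \ref{apprec}.

\section{Application: differential systems and spectral curve}

\subsection{A generating determinant}

In this subsection all resolvents are expanded in powers of $1/x$ and $1/y$. We thus work with formal series in which the exponents of $x$ and $y$ are bounded above. Formula \eqref{BE} holds for these series. So does appendix \ref{appmain}, which is algebraic.

Put $s=V_1'(x)+y$ and $\tilde s=V_2'(y)+x$. The loop equations involve the functions
\begin{align}
C_n&=\tilde s+\Big\langle\Tr\frac1{x-M_1}\,\frac{V_2'(y)-V_2'(M_2)}{y-M_2}\Big\rangle,\\
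\tilde C_n&=s+\Big\langle\Tr\frac{V_1'(x)-V_1'(M_1)}{x-M_1}\,\frac1{y-M_2}\Big\rangle,\\
E_n&=s\tilde s+\Big\langle\Tr\frac{V_1'(x)-V_1'(M_1)}{x-M_1}\,\frac{V_2'(y)-V_2'(M_2)}{y-M_2}\Big\rangle-n .
\end{align}
For indeterminates $\lambda$ and $\tl$, consider the rank one deformations
\begin{equation}
U_n(\lambda)=U_n+\lambda\,\Pi_n\bp\hq^t\Pi^{n-1},\qquad
\tU_n(\tl)=\tU_n+\tl\,\Pi_n\bq\hp^t\Pi^{n-1}.
\end{equation}

\begin{theorem}\label{thgen}
For every $n\geq1$,
\begin{equation}\label{gen}
\boxed{-\gamma_n^2\det\big(1-U_n(\lambda)\,\tU_n(\tl)^t\big)=E_n-\lambda\,C_n-\tl\,\tilde C_n+\lambda\tl\,W_n .}
\end{equation}
\end{theorem}

The proof is in appendix \ref{appgen}.

\subsection{Differential systems}

For $n>d_2$, the matrix $\cD_n(x)$ is defined by folding \cite{BEH1,BEH2}. Take any vector $\vec w=(w_{n-d_2},\dots,w_n)^t$. The equations $\Pi^{n-1}Xw=0$ extend it uniquely to a sequence $w=(w_j)_{j\ge n-d_2-1}$, because the numbers $\gamma_m$ and $Q_{n-1,n-1-d_2}=-\tilde t\,\gamma_{n-d_2}\cdots\gamma_{n-1}$ are not zero. Set the earlier entries of $w$ to zero, and define
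\begin{equation}
\cD_n(x)\,\vec w=\Pi^{n-d_2}_nP^tw .
\end{equation}
By \eqref{der}, the window $e^{-V_1}\wP$ solves $\Psi'=\cD_n\Psi$.

\subsection{Spectral curve}

\begin{theorem}[{Bertola's conjecture, \cite[Theorem 8.3]{BgE}}]\label{thcurve}
For $n>d_2$,
\begin{equation}
\boxed{\tilde t\,\det(y-\cD_n(x))=-\gamma_n^2\det(1-U_n\tU_n^t)=E_n(x,y).}
\end{equation}
\end{theorem}

The second equality is \eqref{gen} at $\lambda=\tl=0$. The first is proved in appendix \ref{appcurve}.

\section{Example}

Take $V_1'(x)=tx$ and $V_2'(y)=\tilde ty$. Then \eqref{string} gives $\gamma_n^2=n/(1-t\tilde t)$. On the indices $n-1,n$ we have
\[
U_n=-\begin{pmatrix}t&0\\ s/\gamma_n&t\end{pmatrix},\qquad
\tU_n=-\begin{pmatrix}\tilde t&0\\ \tilde s/\gamma_n&\tilde t\end{pmatrix}.
\]
Therefore $-\gamma_n^2\det(1-U_n\tU_n^t)=s\tilde s-n(1-t\tilde t)$. This is $E_n$, since the trace in the definition of $E_n$ equals $nt\tilde t$. Theorem \ref{threc} becomes $W_{n+1}-W_n=K_{n+1}J_n-t\tilde t\,K_nJ_{n+1}$. Both results agree with \cite{BgE}.

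\section{Conclusion}

The reduction of $W_n$ to a window needs only the band structure of $Q$ and $P$ and the relations obtained by integration by parts. The same argument gives the recursion in $n$, and one further expansion at infinity gives the spectral curve. We have not treated two other topics of \cite{BgE}: the rewriting of the main formula with auxiliary kernels (Theorem 7.2 there), and the applications to tau functions.

\appendix

\section{Proof of theorem \ref{thW}}\label{appmain}

Write $U=U_n$, $\tU=\tU_n$, $J=J_{n-1}$ and $K=K_{n+1}$.

Let $X_m$ be the square matrix whose rows are the coordinates of the polynomials $1,(x-\xi)\psi_0,\dots,(x-\xi)\psi_{m-1}$ in the basis $\psi_0,\dots,\psi_m$. Below its first row it is $\Pi_{m-1}X$. It is therefore lower triangular, with diagonal $\sqrt{h_0},-\gamma_1,\dots,-\gamma_m$. Define $Y_m$ in the same way, by columns, from $1$ and the polynomials $(y-\eta)\phi_j$. Multiplying the diagonal entries, and evaluating the polynomials at $\xi=x$ and $\eta=y$, we get
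\begin{equation}\label{tri}
\det X_m\det Y_m=h_m,\qquad X_m\bp=\e_0,\qquad \bq^tY_m=\e_0^t ,
\end{equation}
where the vectors are truncated at the index $m$.

\subsection{Change of basis}\label{step1}

Consider the families $f=(\chi,\psi_0,\dots,\psi_{n-2})$ and $g=(\tilde\chi,\phi_0,\dots,\phi_{n-2})$, where
\[
\chi=\frac1{x-\xi}-\sum_{j\le n-2}\hat\phi_j\,\psi_j(\xi),\qquad
\tilde\chi=\frac1{y-\eta}-\sum_{j\le n-2}\hat\psi_j\,\phi_j(\eta).
\]
Their Gram matrix $(f_i,g_j)$ is $D=\diag(J,1,\dots,1)$.

The functions $(x-\xi)f_i$ and $(y-\eta)g_j$ are polynomials of degree less than $n$. Let their coordinates form the rows of $A$ and the columns of $B$. Then $A\,\cG_nB=D$. Also, $A$ is $X_{n-1}$ with multiples of the other rows added to the first, and similarly for $B$, so $\det A\det B=h_{n-1}$. For $J\neq0$, formula \eqref{BE} gives
\begin{equation}\label{swap}
h_{n-1}W_n=\det(D+AB)=J\det(1+BD^{-1}A).
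\end{equation}

By \eqref{act}, $A=FX\Pi_{n-1}$ and $B=\Pi_{n-1}YG$, where $F_{ik}=(f_i,\phi_k)$ and $G_{kj}=(\psi_k,g_j)$. The rows of $F$ are $\hq^t\Pi^{n-1},\e_0^t,\dots,\e_{n-2}^t$, and the columns of $G$ are $\Pi^{n-1}\hp,\e_0,\dots,\e_{n-2}$. Thus
\begin{equation}\label{defT}
GD^{-1}F=1-T,\qquad T=\Pi^{n-1}\Big(1-\frac{\hp\hq^t}{J}\Big)\Pi^{n-1}.
\end{equation}

\subsection{Factorization}\label{step2}

By \eqref{hess}, $\Pi_{n-1}X\Pi_n=\Pi_{n-1}X$ and $\Pi_{n-1}X\e_n=-\gamma_n\e_{n-1}$. Multiplying \eqref{defU} by $\Pi_{n-1}X$ therefore gives
\begin{align*}
\Pi_{n-1}XU&=(y+V_1'(x))\,\e_{n-1}\e_{n-1}^t-\Pi_{n-1}(V_1'(x)-V_1'(Q))\Pi^{n-1}\\
&=\Pi_{n-1}(y+V_1'(Q))\Pi^{n-1}.
\end{align*}
By \eqref{string}, we may replace $V_1'(Q)$ by $-P^t$ in this block. Arguing in the same way for $\tU$ and transposing, we obtain
\begin{equation}\label{XU}
\Pi_{n-1}XU=\Pi_{n-1}Y\Pi^{n-1},\qquad \tU^tY\Pi_{n-1}=\Pi^{n-1}X\Pi_{n-1}.
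\end{equation}
Now use $1+YX=XY$ and $T=\Pi^{n-1}T\Pi^{n-1}$:
\begin{equation}\label{fact}
\begin{aligned}
1+BD^{-1}A&=\Pi_{n-1}(1+YX-YTX)\Pi_{n-1}\\
&=\Pi_{n-1}X\,M\,Y\Pi_{n-1},\qquad M=1-UT\tU^t .
\end{aligned}
\end{equation}

\subsection{Cofactor rule}\label{step3}

From now on $M$, $N$, $\bp$ and $\bq$ are restricted to the indices $0,\dots,n$. The matrix \eqref{fact} is $X_nMY_n$ with its first row and column deleted. By \eqref{tri}, its determinant is
\[
\e_0^t\adj(X_nMY_n)\,\e_0=h_n\,\e_0^tY_n^{-1}\adj(M)X_n^{-1}\e_0=h_n\,\bq^t\adj(M)\,\bp .
\]
Together with \eqref{swap}, this proves
\begin{equation}\label{master}
\boxed{W_n=\gamma_n^2\,J\;\bq^t\adj(M)\,\bp .}
\end{equation}
It remains to rewrite this identity in the four stated forms.

\subsection{The four forms}\label{step4}

Use $\det(M+ab^t)=\det M+b^t\adj(M)a$ and $\bq^t\bp=K$. They give
\begin{equation}\label{rank1}
\det\Big(1-\Big(1-\frac{\bp\bq^t}K\Big)(1-M)\Big)=\det\Big(M+\frac{\bp\,\bq^t(1-M)}K\Big)=\frac{\bq^t\adj(M)\bp}K .
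\end{equation}
This proves \eqref{f1}. Formulae \eqref{f2} and \eqref{f3} follow from \eqref{supp} and $\det(1-ab)=\det(1-ba)$.

Next put $u=U\hp$ and $v=\tU\hq$, so that $M=N+uv^t/J$. Then \eqref{master} reads
\begin{equation}\label{border}
W_n=\gamma_n^2\det\begin{pmatrix}N&u&\bp\\ v^t&-J&0\\ \bq^t&0&0\end{pmatrix},
\end{equation}
as one sees by taking the Schur complement of the entry $-J$. Our computation of $\det(D+AB)$ is valid for an arbitrary nonzero first entry $J$ of $D$, and the result is polynomial in $J$. So \eqref{border} also holds where $J=0$.

Taking instead the Schur complement of $N$ gives
\[
W_n=\gamma_n^2\det N\,\big[(J+v^tN^{-1}u)(\bq^tN^{-1}\bp)-(v^tN^{-1}\bp)(\bq^tN^{-1}u)\big].
\]
We have $N^{-1}-1=U\hat N^{-1}\tU^t$ and $\tU^tN^{-1}U=\hat N^{-1}-1$. With \eqref{supp}, these give
\[
\bq^tN^{-1}\bp=K+\wQ^{\,t}(N^{-1}-1)\wP,\qquad v^tN^{-1}u=\whQ^{\,t}(\hat N^{-1}-1)\whP .
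\]
The other two factors involve only the windows, because $\tU^tN^{-1}=\hat N^{-1}\tU^t$ and $N^{-1}U=U\hat N^{-1}$. Finally, $\wQ^{\,t}\wP=K-K_{n-d}$ and $\whQ^{\,t}\whP=J-J_{n+d}$. This proves \eqref{f4}.\qed

\section{Proof of theorem \ref{threc}}\label{apprec}

Linearity of the determinant in its last row gives $W_{n+1}-W_n=\det(\Pi_{n-1}+\cG_{n+1})$. Take the matrices $A,B,D$ of section \ref{step1} in size $n+1$. Then
\[
h_n(W_{n+1}-W_n)=\det(D+A\Pi_{n-1}B)=J_n\det_n\big(1+\Pi_{n-1}BD^{-1}A\Pi_{n-1}\big).
\]
The last matrix is the one in \eqref{fact}, now with $T=\Pi^n(1-\hp\hq^t/J_n)\Pi^n$. Sections \ref{step2} and \ref{step3} apply unchanged and give
\[
W_{n+1}-W_n=J_n\,\bq^t\adj(1-\cW_nT\tilde\cW_n^t)\,\bp .
\]
The theorem follows from \eqref{rank1}.\qed

\section{Proof of theorem \ref{thgen}}\label{appgen}

Call $\Theta(\lambda,\tl)$ the left side of \eqref{gen}, and keep the notation of appendix \ref{appmain}. As formal series, $\hat\phi_j=O(x^{-j-1})$ and $1/(x-\xi)=\sum_j\hat\phi_j\psi_j(\xi)$. Hence $\hq^t\Pi^{n-1}\hp=J$, and
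\[
1-U_n(\lambda)\tU_n(\tl)^t=N-\lambda\,\bp v^t-\tl\,u\bq^t-\lambda\tl J\,\bp\bq^t .
\]
It follows that
\[
\Theta(\lambda,\tl)=\gamma_n^2\,\lambda\tl\,\det\begin{pmatrix}N&u&\bp\\ v^t&-J&1/\lambda\\ \bq^t&1/\tl&0\end{pmatrix},
\]
as one sees by taking the Schur complement of the lower right $2\times2$ block. Comparing with \eqref{border}, we find
\begin{equation}\label{abc}
\Theta=a-\lambda b-\tl\,\tilde b+\lambda\tl\,W_n
\end{equation}
for some series $a,b,\tilde b$. Since $\Theta(\lambda,0)$ does not involve $\hp(y)$, the series $a$ and $b$ are polynomials in $y$. Likewise $a$ and $\tilde b$ are polynomials in $x$.

We determine these three series from one expansion, which adapts the computation in \cite[Lemma F.1]{BgE}. The difference $\psi_i(x)\hat\phi_j(x)-\big(\frac1{x-Q}\big)_{ij}$ is the pairing of $\phi_j$ with $\frac{\psi_i(x)-\psi_i(\xi)}{x-\xi}$, a polynomial of degree $i-1$ in $\xi$. For $i\le n$ and $j\ge n-1$ this pairing vanishes, except for the value $1/\gamma_n$ at $(i,j)=(n,n-1)$. So at $\lambda=s$, definition \eqref{defU} simplifies to
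\[
U_n(s)=\Pi_n\,\frac{y+V_1'(Q)}{x-Q}\,\Pi^{n-1}=\frac1x\,\Pi_n(y+V_1'(Q))\Pi^{n-1}+O(x^{-2}).
\]
The only term of $\tU_n(\tl)^t$ that depends on $x$ is $-x\,\e_{n-1}\e_n^t/\gamma_n$. Thus the constant term in $x$ of $U_n(s)\tU_n(\tl)^t$ is supported in column $n$, and there are no positive powers of $x$. By \eqref{string},
\begin{equation}\label{asym}
\Theta(s,\tl)=-\gamma_n^2\Big(1+\frac{V_1'(Q)_{n,n-1}}{\gamma_n}\Big)+O(1/x)=-n+O(1/x).
\end{equation}
By symmetry, $\Theta(\lambda,\tilde s)=-n+O(1/y)$.

Write $\Pol$ for the polynomial part. The coefficient of $\lambda$ in the last relation gives $b=\Pol_y(\tilde sW_n)=C_n$, and symmetrically $\tilde b=\tilde C_n$. Then \eqref{asym} at $\tl=0$ gives $a=\Pol_x(sC_n)-n=E_n$.\qed

\section{Proof of theorem \ref{thcurve}}\label{appcurve}

We check directly a relation of \cite[Theorem 8.1]{BgE}. Multiplying \eqref{defU} on the right by $X\Pi^n$, and arguing as for \eqref{XU}, gives $UX\Pi^n=\Pi_nY\Pi^n$.

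Let $w$ be the sequence that extends $\vec w$. Split it as $w_-=\Pi_{n-1}w$ and $w_+=\Pi^nw$, and put
\[
z=\Pi^{n-1}Xw_-=-Xw_+ .
\]
The vector $z$ is supported on the indices $n-1,\dots,n+d_2-1$. So $z=\mathcal A\vec w$ for a square matrix $\mathcal A$ that does not depend on $y$.

We have $\tU^tYw_-=z$ by \eqref{XU}, and $\tU^tYw_+=\tU^tUXw_+=-\tU^tUz$. Adding these and using \eqref{supp},
\[
\tU^t\,(y-\cD_n)=(1-\tU^tU)\,\mathcal A
\]
as matrices of size $d_2+1$. The block \eqref{supp} of $\tU$ is triangular, and its diagonal entries $-\tilde t\,(P^{d_2-1})_{i,i+d_2-1}$ are nonzero constants.

Take determinants and use \eqref{gen} at $\lambda=\tl=0$. This gives $\det(y-\cD_n)=c\,E_n$, with $c$ independent of $y$. Comparing the coefficients of $y^{d_2+1}$ gives $c=1/\tilde t$.\qed

\section{The $n\times n$ determinant}\label{appBE}

For completeness we derive \eqref{BE}. Let $\Lambda_1=\diag(x_i)$ and $\Lambda_2=\diag(y_j)$, with Vandermonde determinants $\Delta_1$ and $\Delta_2$. For a hermitean matrix $H$, normalize $\partial_H$ by $\partial_H\Tr(HR)=R$. We use two classical results.
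\begin{itemize}
\item The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}:
\[
\int_{U(n)}e^{-\Tr\Lambda_1\Omega\Lambda_2\Omega^\dagger}d\Omega=c_n\frac{\det(e^{-x_iy_j})}{\Delta_1\Delta_2}.
\]
\item Harish-Chandra's theorem on radial parts \cite{HC}. If $f(H)$ is smooth and invariant under unitary conjugation, then $\det(y+\partial_H)f$ at $H=\Lambda_1$ equals $\Delta_1^{-1}\prod_i(y+\partial_{x_i})(\Delta_1f)$.
\end{itemize}

For real $x$ above the spectrum of $H$, use the standard representation $\det(x-H)^{-1}=\pi^{-n}\int_{\mathbb C^n}e^{-z^\dagger(x-H)z}d^{2n}z$. Applied to $e^{-\Tr H(R-zz^\dagger)}$, the operator $\det(y+\partial_H)$ produces the factor
\[
\det(y-R+zz^\dagger)=\det(y-R)\,\big(1+z^\dagger(y-R)^{-1}z\big).
\]
Integrating over $z$ gives
\[
\det(y+\partial_H)\frac{e^{-\Tr HR}}{\det(x-H)}=\frac{\det(y-R)}{\det(x-H)}\Big(1+\Tr\frac1{x-H}\frac1{y-R}\Big)e^{-\Tr HR}.
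\]
Put $R=\Omega\Lambda_2\Omega^\dagger$ and average over $\Omega$. By the two results above, the left side at $H=\Lambda_1$ becomes
\[
\frac{c_n}{\Delta_1\Delta_2}\det\Big[(y+\partial_{x_i})\frac{e^{-x_iy_j}}{x-x_i}\Big].
\]
Pulling out the factors $y-y_j$ and $1/(x-x_i)$, we obtain
\begin{multline}\label{moro}
\int_{U(n)}\Big(1+\Tr\frac1{x-\Lambda_1}\Omega\frac1{y-\Lambda_2}\Omega^\dagger\Big)e^{-\Tr\Lambda_1\Omega\Lambda_2\Omega^\dagger}d\Omega\\
=\frac{c_n}{\Delta_1\Delta_2}\det\Big[\Big(1+\frac1{(x-x_i)(y-y_j)}\Big)e^{-x_iy_j}\Big].
\end{multline}
This is Morozov's formula in the form found by Eynard \cite{Eyn04}. It extends to complex arguments by analyticity.

Now integrate over the eigenvalues with the weight $\Delta_1^2\Delta_2^2\prod_i e^{-V_1(x_i)-V_2(y_i)}$. When $\Gamma$ is a product of two contours, as in the hermitean model, the $n!$ terms of the determinant contribute equally. For a general $\Gamma$, the model is defined by attaching to each entry $e^{-x_iy_j}$ the coefficient $\kappa$ of its pair of contours \cite{Eyn05}. The mixed average is understood with the same rule in \eqref{moro}, and the terms again contribute equally. In both cases
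\[
W_n=\frac{\int_{\Gamma^n}\Delta_1\Delta_2\prod_i\Big(1+\frac1{(x-x_i)(y-y_i)}\Big)d\mu(x_i,y_i)}{\int_{\Gamma^n}\Delta_1\Delta_2\prod_id\mu(x_i,y_i)} .
\]
Finally $\Delta_1\propto\det\psi_k(x_i)$ and $\Delta_2\propto\det\phi_k(y_i)$. Expanding both determinants (Andr\'eief's identity) gives \eqref{BE}.\qed

\end{document}
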